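# Explosive onset of coherence in finite populations of fully coupled rotators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how $N$ globally coupled phase oscillators with inertia leave the incoherent state when their frequencies are drawn from one or two Gaussians. For every sufficiently large fixed inertia, we prove that the order parameter jumps to a level independent of $N$ and of the distance from the critical coupling $K_c$. On the time scale $N^{1/3}$ the transition occupies a window of width $N^{-1/3}$. Near $K_c$ the probability of a jump within a shorter time $T$ is $\exp(-\Theta(N/T^3))$, even where incoherence is linearly stable. Above the window the jump occurs with probability tending to one, at a time that we determine. In the bimodal case it is carried, with probability close to one, by a single traveling wave of random direction. This symmetry breaking survives in the thermodynamic limit. The proofs reduce the dynamics, with controlled errors, to a cubic amplitude equation with memory, whose blow-up we show to be stable.

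## 1 Introduction

Tanaka, Lichtenberg and Oishi [1] added inertia to the Kuramoto model [2], following Ermentrout's model of fireflies [3], and found a hysteretic synchronization transition. The resulting rotators also describe power grids, where generators and consumers produce a bimodal frequency distribution [4].

Olmi and Torcini [5] simulated the bimodal case and saw incoherence give way to a traveling wave (TW), then to a standing wave, and finally to a partially synchronized (PS) state. They attributed the TW to the asymmetry of the finite frequency sample. Since its threshold increased with $N$, they suggested that for $N\to\infty$ incoherence passes directly to PS. For a unimodal distribution, the shift of the threshold was fitted by $N^{-\gamma}$ with $\gamma\simeq0.22$, without an explanation [6].

The analytical work on the onset concerns $N=\infty$. Acebrón, Bonilla and Spigler [7] treated the noisy model and found the bifurcating TWs unstable. Barré and Métivier [8] predicted a discontinuous onset without noise from the sign of a singular cubic coefficient. Their expansion is formal, and they left open the bimodal case with two critical modes. Chiba, Medvedev and Mizuhara [9,10] gave the linear theory, and the nonlinear reduction in [9] assumes a center manifold. The recent stationary theory of Kostin and Smirnov [11] also leaves the competition of critical modes open. To our knowledge, the jump, its finite size scaling and the selection of a wave have not been proved.

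Here we prove all three for the $N$-rotator system at large fixed inertia. We borrow the Volterra formulation of [12], the Möbius structure of first order oscillators [13], and the continuation in frequency of [14]. That a second harmonic produces singular cubic terms was found by Crawford [15]. Explosive amplitude equations with memory are known from formal asymptotics for shear flows and plasmas [16,17].

Section 2 introduces the model and its linear theory, and Sect. 3 states the results. Section 4 computes the nonlinear mean field response, and Sect. 5 bounds the finite size fluctuations. Section 6 treats the amplitude equation, Sect. 7 completes the proofs, and Sect. 8 discusses their scope.

## 2 Model and Indicators

We consider

$$m\ddot\theta_j+\dot\theta_j=\Omega_j+\operatorname{Im}(he^{-i\theta_j}),\qquad h=KZ,\qquad Z=\frac1N\sum_je^{i\theta_j},\qquad r=|Z|.\tag{1}$$

The frequency density and its Fourier transform are

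$$g(\Omega)=\frac{e^{-(\Omega-\Omega_0)^2/2}+e^{-(\Omega+\Omega_0)^2/2}}{2\sqrt{2\pi}},\qquad \hat g(t)=e^{-t^2/2}\cos\Omega_0t .$$

We treat the *unimodal* case $0\le\Omega_0<1$ and the *bimodal* case $\Omega_0\ge2$. These include the three distributions simulated in [5]. The pairs $(\theta_j(0),\Omega_j)$ are independent with density $g/2\pi$, and $\dot\theta_j(0)=\Omega_j$, as for uncoupled rotators.

Constants $C_0$ depend only on $\Omega_0$, and are absolute for $\Omega_0\ge2$. Constants $C_\varepsilon$ may also depend on an accuracy $\varepsilon$. Constants $C$ may depend on $\Omega_0,\varepsilon,m$, and $C_M$ also on a number $M$.

Our first indicator is the escape time $t_*=\inf\{t:r(t)\ge r_*\}$ for a level $r_*>0$. The second describes how the level is reached. Let $\pm\nu$ be the frequencies of the critical modes defined below. We say that there is a *TW onset from the level $r_1$*, and call this event $\mathcal W_\pm$, if there is $t_1<t_*<\infty$ such that $r\le r_1$ on $[0,t_1]$ and, on $[t_1,t_*]$,

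$$|Z-Ue^{\pm i\nu t}|\le\varepsilon|U|,\qquad \frac{m^2|U|^2}{C_0}\le\frac{d|U|}{dt}\le|\dot U|\le C_0m^2|U|^2\le\varepsilon|U|\tag{2}$$

for some function $U$. Thus $Z$ is a single slowly modulated wave, and $1/|U|$ decreases at a rate of order $m^2$.

### 2.1 Linear Stability Analysis

Put $G(t)=1-e^{-t/m}$, $\kappa=G\hat g/2$ and $D(\lambda)=\int_0^\infty\kappa(t)e^{-\lambda t}dt$. As in [8,10], the critical coupling is given by

$$1/K_c=\max\{D(i\nu):\ \nu\in\mathbb R,\ D(i\nu)\in\mathbb R\}.\tag{3}$$

**Lemma 1.** *Let $m\ge C_0$ and let $K$ be close to $K_c$. The solution of $h=K(\kappa*h+F)$ on $t\ge0$ is*

$$h=KF+\rho*F+\sum_\pm a_\pm^{-1}e^{\lambda_\pm t}*F,\qquad|\rho(t)|\le Ce^{-t/C}.\tag{4}$$

*Here $\lambda_\pm=\delta\pm i\nu$ and $a_\pm=-D'(\lambda_\pm)=ae^{\mp i\alpha}$, with $|\alpha|\le0.12$. The ratio $\delta/(K-K_c)$ has a positive limit at $K_c$. The numbers $K_c/m$, $ma$ and $g(\nu)$ lie in $[1/C_0,C_0]$. In the unimodal case $\nu=\alpha=0$ and the sum has only the term $+$. In the bimodal case $|\nu-\Omega_0|<0.01$ and $K_c<6m$.*

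*Proof.* Since $|mG-t|\le t^2/2m$, on the imaginary axis $mD$ is within $C_0/m$ of $D_\infty(\lambda)=\frac12\int_0^\infty t\hat ge^{-\lambda t}dt$, and so is its derivative. Fourier inversion gives $\operatorname{Im}D_\infty(i\nu)=\frac\pi2g'(\nu)$, which vanishes when $\nu=\Omega_0\tanh\Omega_0\nu$.

For $\Omega_0<1$ the only root is $0$. There $2D_\infty\ge1-\Omega_0^2>0$ and $-D_\infty'=-\frac\pi2g''(0)>0$.

For $\Omega_0\ge2$ write $4D_\infty(i\nu)=Q(\nu-\Omega_0)+Q(\nu+\Omega_0)$, with $Q(x)=\int_0^\infty te^{-t^2/2-ixt}dt$. We have $Q(0)=1$, $|Q'|\le iQ'(0)=\sqrt{\pi/2}$, $|Q''|\le2$ and

$$\operatorname{Re}Q=1-xe^{-x^2/2}\!\int_0^x\!e^{y^2/2}dy\le e^{-x^2/2},\qquad|Q'|\le\frac{8.1}{|x|^3},\qquad|Q|\le\frac{4.05}{x^2}.$$

The bound on $Q'$ follows from three integrations by parts, since $(t^2e^{-t^2/2})''$ starts at $2$ and has variation less than $6.1$.

For $\nu\ge0$ with $|\nu-\Omega_0|\ge0.9$ we get $4\operatorname{Re}D_\infty\le2\sqrt{2\pi}\,g(\nu)<0.68$. For $|\nu-\Omega_0|\le0.9$ we have $2\sqrt{2\pi}\,g''<-0.05$, and the unique root lies in $(\Omega_0-0.005,\Omega_0)$. At this root $4D_\infty>0.73$ and $|4D_\infty'+\sqrt{\pi/2}|<0.138$, so $|\arg(-D'_\infty)|<0.111$.

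Hence for large $m$ the maximum (3) is attained only at $0$, or only at two opposite points near these roots. For $K<K_c$ the curve $1-KD(i\mathbb R)$ avoids the origin, so $1-KD$ has no zero in $\operatorname{Re}\lambda\ge0$. At $K_c$ its only zeros in this half plane are the simple ones just found, and they move with $d\lambda_\pm/dK=1/(a_\pm K^2)$. Finally, $D$ is entire and is $O(|\lambda|^{-2})$ for $\operatorname{Re}\lambda\ge-1$. Shifting the contour in the Laplace inversion of $K/(1-KD)-K$ gives (4). ∎

## 3 The Synchronization Transition

Fix $\varepsilon\in(0,1)$. There is $m_0$, which in the bimodal case depends only on $\varepsilon$, such that for each $m\ge m_0$ the following theorems hold with some $r_*>0$ **independent of $N$ and $K$**.

**Theorem 1 (jump and finite size scaling).**

*(i) Let $M\ge1$. If $C_M\le T\le MN^{1/3}$ and $|K-K_c|\le M/T$, then*

$$\tfrac14e^{-C_MN/T^3}\le\mathbb P(t_*\le T)\le C_Me^{-N/(C_MT^3)}.$$

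*(ii) If $K\to K_c$ and $N^{1/3}(K-K_c)\to-\infty$, then $\mathbb P(t_*\le MN^{1/3})\to0$ for every $M$.*

*(iii) If $K\to K_c$ and $N^{1/3}(K-K_c)\to+\infty$, then $\mathbb P(t_*<\infty)\to1$, and*

$$\delta\,t_*-\tfrac12\log(N\delta^3)$$

*is bounded in probability.*

**Theorem 2 (selection of a traveling wave).** *The lower bound in (i) holds for each event $\mathcal W_\pm\cap\{t_*\le T\}$, with $r_1=C_M/T$. In regime (iii) take $r_1=C\delta$. Then $\mathbb P(\mathcal W_+)\to1$ in the unimodal case, and in the bimodal case*

$$\liminf\mathbb P(\mathcal W_+)\ge\tfrac12-\varepsilon,\qquad\liminf\mathbb P(\mathcal W_-)\ge\tfrac12-\varepsilon .$$

*These two bounds also hold conditionally on the frequencies, outside a set of samples whose probability tends to zero.*

In (iii), $K$ may approach $K_c$ arbitrarily slowly. The TW onset therefore does not fade as $N\to\infty$, and its direction is not fixed by the frequency sample.

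For well separated peaks the theorems also exclude a direct passage to PS. Equation (1) gives $|\dot\theta_j-\Omega_j|\le K$. If $\Omega_0\ge6m+3$ and $K$ is near $K_c$, then asymptotically fewer than $0.2\%$ of the rotators can ever stop, and yet incoherence is lost.

## 4 Mean Field Theory

### 4.1 Nonlinear Response

Let a prescribed field $h$, zero for $t<0$, drive a rotator with frequency $\Omega$ and initial phase $\theta_0$. Put $\theta^0=\theta_0+\Omega t$, $\vartheta=\theta-\theta^0$, $u=\dot\vartheta$ and $\mu(d\sigma)=m^{-1}e^{-\sigma/m}d\sigma$ on $\sigma>0$. Then

$$u(t)=\int\operatorname{Im}(he^{-i\theta})(t-\sigma)\,\mu(d\sigma),\qquad\vartheta(t)=\int_0^tG(t-s)\operatorname{Im}(he^{-i\theta})(s)\,ds.\tag{5}$$

The mean response is $R(t)=\int g\langle e^{i\theta(t)}\rangle d\Omega$, where $\langle\cdot\rangle$ averages over $\theta_0$.

An *envelope* is a nondecreasing function $H\ge|h|$ such that, up to the time considered,

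$$H\le H_*,\qquad\ell(t)^2:=\int_{-\infty}^tH^2\le\eta H(t),\qquad\eta\le\tfrac14 .$$

Here $H_*$ is small depending on $m$. Clearly $|u|\le H$. Since $H\le\eta H^2/\ell^2$,

$$\int_{-\infty}^tH\ell\le2\eta\,\ell(t),\qquad E(s,t):=e^{\int_s^tH}\le\big(\ell(t)/\ell(s)\big)^{1/2}.\tag{6}$$

Let $\Pi$ be the image of $\mu(d\sigma)\mathbf 1_{0<\sigma'<\sigma}d\sigma'\mu(d\sigma'')$ under $(\sigma_1,\sigma_2)=(\sigma,\sigma'+\sigma'')$. It has mass $m$. Define

$$\mathcal C[h](t)=\frac18\iint_{s'<s<t}\int h(s-\sigma_1)h(s-\sigma_2)\bar h(s')\,G(s-s')\,\hat g(t-2s+s'+\sigma_1+\sigma_2)\,d\Pi\,ds'ds .$$

**Lemma 2.** *If $H$ is an envelope, then*

$$|R-\kappa*h-\mathcal C[h]|\le C_0m\ell^4+C(H^3+H\ell^3).$$

*Moreover $|\mathcal C[h]|\le mH\ell^2$, so that $|R-\kappa*h|\le CH^2$.*

The lemma does not require $\int H$ to be bounded. This matters because that integral diverges logarithmically during the explosion.

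*Proof. Step 1: displacement of the phases.* Let $\|f\|_p$ be the $L^p(d\Omega)$ norm of $\sup_{\theta_0}|f|$. Put $Y(s)=\int_0^sG(t-s')h(s')e^{-i\Omega s'}ds'$. Integration by parts in (5) gives $|\vartheta(t)|\le|Y(t)|+\int_0^tH|Y|$. By Plancherel's theorem $\|Y(s)\|_2\le\sqrt{2\pi}\,\ell(s)$, so (6) yields

$$\|\vartheta(t)\|_2\le C_0\ell(t).\tag{7}$$

Let $\vartheta_1$ be the second integral in (5) with $\theta^0$ in place of $\theta$. Then

$$\vartheta(t)=\vartheta_1(t)-\int_0^tG(t-s)\operatorname{Re}(he^{-i\theta^0})(s)\,\vartheta(s)\,ds+O\Big(\int_0^tH\vartheta^2\Big).$$

Replacing $\vartheta$ by $\vartheta_1$ in the middle term changes it by at most

$$\int_0^tH(s')|\vartheta(s')|\,\Big|\int_{s'}^tG(t-s)G(s-s')\operatorname{Re}(he^{-i\theta^0})(s)\,ds\Big|\,ds'.$$

This has norm $\|\cdot\|_1\le C_0\ell^2$, by Plancherel, (6) and (7). After the replacement the middle term is $\pi$-periodic in $\theta_0$, so it has no odd harmonics. Expanding $e^{in\vartheta}=1+in\vartheta+O(\vartheta^2)$ for $n=1,3$ therefore gives

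$$\|\langle e^{i\theta}\rangle-z_1\|_1+\|\langle e^{3i\theta}\rangle\|_1\le C_0\ell^2,\qquad z_1(t)=\frac12\int_0^tG(t-s)h(s)e^{i\Omega(t-s)}ds.\tag{8}$$

Note that $\int gz_1\,d\Omega=\kappa*h$.

*Step 2: comparison with a Möbius flow.* Substitute $\theta(t-\sigma)=\theta(t)-\Omega\sigma-\int_{t-\sigma}^tu$ into the first formula of (5), expand and iterate. This gives $u=V_1+V_2+V_3+O(CH^4)$, where $V_j$ is a trigonometric polynomial of degree $j$ in $\theta(t)$:

$$V_1=\operatorname{Im}(h_\Omega e^{-i\theta}),\qquad h_\Omega=\int h(t-\sigma)e^{i\Omega\sigma}d\mu,$$

$$V_2=v_0+\frac{qe^{-2i\theta}-\bar qe^{2i\theta}}{4i},\qquad q=\int h(t-\sigma_1)h(t-\sigma_2)e^{i\Omega(\sigma_1+\sigma_2)}d\Pi .$$

Each coefficient of $V_j$ is an integral of $j$ delayed factors $h$ or $\bar h$ against a measure with exponential tails. It thus extends holomorphically to a strip $|\operatorname{Im}\Omega|\le\gamma$, with $\gamma=\gamma(m)>0$, where it is at most $CH^j$. For real $\Omega$ and small $H_*$, the norm of $V_2+V_3$ in $C^1(d\theta)$ is at most $C_0mH^2$.

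For $\zeta=e^{i\theta}$, the equation $\dot\theta=\Omega+V_1$ reads $\dot\zeta=i\Omega\zeta+\frac12(h_\Omega-\bar h_\Omega\zeta^2)$. Let $\mathcal M_{s,t}$ be its flow, and put $\psi(\theta)=e^{i\theta}\mathcal M_{s,t}'(e^{i\theta})$, so that $|\psi|\le E(s,t)$. Differentiate $\mathcal M_{s,t}(e^{i\theta(s)})$ in $s$ along the true trajectory. The mean value property then gives

$$\langle e^{i\theta(t)}\rangle=\mathcal M_{0,t}(0)+i\int_0^t\big\langle(u-V_1)\,\psi(\theta(s))\big\rangle ds.\tag{9}$$

By (6), the $O(CH^4)$ part of $u$ contributes at most $CH^2\ell^2\le CH^3$.

*Step 3: terms analytic in $\Omega$.* Continue the coefficients of the flow to $0\le\operatorname{Im}\Omega\le\gamma$. On $|\zeta|=1$ we have $\frac d{dt}|\zeta|^2\le(-2+C_0mH)\operatorname{Im}\Omega$, so the unit disk remains invariant. We may therefore move integrals against $g$ to the line $\operatorname{Im}\Omega=\gamma$. There the equation and its first two variations give

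$$\mathcal M_{0,t}(0)=z_1+O(CH^3),\quad|z_1|\le CH,\quad|\mathcal M'_{s,t}|\le e^{-\gamma(t-s)/2},\quad|\mathcal M''_{s,t}|\le CHe^{-\gamma(t-s)/2}.$$

The first term of (9) thus contributes $\kappa*h+O(CH^3)$ to $R$.

Put $\Phi=i(V_2+V_3)\psi$. Since $\psi$ has only positive harmonics, in the uniform average of $\Phi$ the polynomial $V_2$ meets only the coefficient $\mathcal M_{s,t}''(0)$. Hence $\langle\Phi(\theta^0(s))\rangle$ contributes $O(CH^3)$.

*Step 4: the difference $\langle\Phi(\theta)-\Phi(\theta^0)\rangle$.* In the variable $\zeta e^{-i\Omega t}$, the flow is the fractional linear map of the matrix $X$ defined by

$$\dot X=\frac12\begin{pmatrix}0&f\\\bar f&0\end{pmatrix}X,\qquad X(s)=I,\qquad f=h_\Omega e^{-i\Omega t}.$$

We have $|X|\le E^{1/2}$. The argument for (7) gives $\|X-I\|_2\le C_0\ell(t)E^{1/2}$. Also $\psi=e^{i\theta+i\Omega(t-s)}d^{-2}$, where $d=X_{21}e^{i(\theta-\Omega s)}+X_{22}$ and $|d|^{-2}\le E$.

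It follows that the $C^1(d\theta)$ norm of $\tilde\psi=\psi-e^{i\theta+i\Omega(t-s)}$ is bounded in $L^2(d\Omega)$ by $C_0\ell(t)E^2\le C_0\ell(t)^2/\ell(s)$. By (7) and the Cauchy–Schwarz inequality, $\tilde\psi$ contributes at most $C_0m\ell(t)^2\int H^2\le C_0m\ell^4$.

We are left with $e^{i\theta+i\Omega(t-s)}$ in place of $\psi$. By (7), $V_3$ contributes at most $C\int H^3\ell\le CH\ell^3$. Finally,

$$iV_2e^{i\theta}=\tfrac14qe^{-i\theta}+iv_0e^{i\theta}-\tfrac14\bar qe^{3i\theta}.$$

By (8) its average may be replaced by $\frac14q\bar z_1+iv_0z_1$, at a total cost $C_0m\ell^4$. The term $iv_0z_1$ contributes $O(CH^3)$ as in Step 3. The term $\frac14q\bar z_1$ gives exactly $\mathcal C[h]$. The bound on $\mathcal C[h]$ follows from $\int|\hat g|\le\sqrt{2\pi}$. ∎

### 4.2 Slowly Modulated Waves

Define

$$J[p](t)=\int_{-\infty}^tp(s)^2\,\bar p(2s-t)\,ds,\qquad b=\frac\pi4\,m\,g(\nu).$$

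**Lemma 3.** *Let $H$ be an envelope. Suppose that on $(-\infty,t]$ we have $\sum_\pm|p_\pm|\le H$, $|\dot p_\pm|\le\Lambda H$ and $|h-\sum_\pm p_\pm e^{\pm i\nu s}|\le\varepsilon_1H$. Then*

$$\Big|R-\kappa*h-b\sum_\pm e^{\pm i\nu t}J[p_\pm]\Big|\le C_0m(\eta+\varepsilon_1)H\ell^2+C\big(H^3+(\ell+\Lambda)H\ell^2\big).$$

*Proof.* Replacing $h$ by $\sum p_\pm e^{\pm i\nu s}$ in $\mathcal C$ costs $C_0m\varepsilon_1H\ell^2$. Use the argument $x$ of $\hat g$ as a variable in place of $s'$. Moving the arguments of the three amplitudes to $s$, $s$ and $2s-t$ costs $C\Lambda H\ell^2$. Replacing $G(s-s')\mathbf 1_{s'<s}$ by $1$ costs $CH^3$, because the difference is at most $e^{(|x|-(t-s))/m}$.

For signs $j,k,l$ we now have constant multiples of

$$e^{il\nu t}\int_{-\infty}^te^{i(j+k-2l)\nu s}p_j(s)p_k(s)\bar p_l(2s-t)\,ds .$$

For $j=k=l$ the constant is $\frac m8\int\hat g(x)e^{-il\nu x}dx=b$. The other terms oscillate, and integration by parts bounds them by $C(H^3+\Lambda H\ell^2)$. Apply Lemma 2 and $\ell^4\le\eta H\ell^2$. ∎

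## 5 Finite Size Effects

Let the initial pairs be independent with a density at most $g/\pi$. Let $\varpi$ be their empirical measure minus their law, and put

$$\xi(t)=\varpi(e^{i\theta(t)}),\qquad\xi^0(t)=\varpi(e^{i\theta^0(t)}).$$

The true field depends on the sample, so we need bounds valid for all fields at once.

**Lemma 4.** *For $1\le T\le N$ there is a random variable $\mathcal N$ with*

$$\mathbb E\mathcal N\le C\sqrt{T/N},\qquad\mathbb P(T\mathcal N>x)\le Ce^{-x^2N/(CT^3)}\quad(0<x\le1),$$

*such that, for all $t\le T$ and all fields with an envelope $H$,*

$$|\xi^0(t)|+\Big|\int_0^te^{\mp i\nu s}\xi^0ds\Big|\le C\mathcal N,$$

$$|\xi-\xi^0|(t)+\Big|\int_0^te^{\mp i\nu s}(\xi-\xi^0)ds\Big|\le C\mathcal N\int_0^tH(s)\,e^{C_0\int_0^sH}\big(1+T\ell(s)^2\big)^{1/4}ds.\tag{10}$$

*Proof.* Take Sobolev norms in the variables $(\theta_0,y)$, with $y=T\Omega$, and write $\|\cdot\|_*$ for the dual norm of $W^{2,2}$. Put $\omega_\pm=(1+(y\mp T\nu)^2)^{1/2}$ and $k^\pm_d=\int_0^de^{i(\Omega\mp\nu)s}ds$. For $d\le2T$, the function $k_d^\pm$ and its first two $y$-derivatives are at most $CT/\omega_\pm$. Let $\mathcal N$ be the norm

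$$\sum_\pm\Big(\max_{n=0,1,2}\,\sup_{0\le d\le2T}|\varpi(e^{in\theta_0}k_d^\pm)|+T\|\omega_\pm^{-2/3}\varpi\|_*\Big)+T^{1/2}\|(1+\Omega^2)^{1/2}\varpi\|_* .$$

Point masses have bounded norm $\|\cdot\|_*$, and $\mathbb E\,\omega_\pm^{-4/3}\le C/T$. By independence, the terms with $\|\cdot\|_*$ have second moments at most $CT/N$.

An increment of $d\mapsto\varpi(e^{in\theta_0}k_d^\pm)$ over a length $d'$ has fourth moment at most $C(d'^2/N^2+d'^3/N^3)\le Cd'^2/N^2$. By Kolmogorov's criterion, all such increments are bounded by

$$\mathcal N'\,(d'/T)^{1/5},\qquad\mathbb E\mathcal N'\le C\sqrt{T/N}.\tag{11}$$

This proves the bound on $\mathbb E\mathcal N$.

For the tail we use Yurinskii's inequality [18]. If independent vectors in a separable Banach space satisfy $\sum\mathbb E\|X_j\|^k\le\frac12k!\,v\,l^{k-2}$ for all $k\ge2$, then $\|\sum X_j\|$ exceeds its mean by $z$ with probability at most $\exp(-z^2/C_0(v+lz))$. Here one sample point has norm at most $C\sum_\pm T\omega_\pm^{-2/3}+CT^{1/2}(1+|\Omega|)$. We may thus take $v=CNT$, $l=CT$ and $z=Nx/2T$. If $\mathbb E\mathcal N>x/2T$, the tail bound is trivial.

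The bounds on $\xi^0$ follow from the definition of $\mathcal N$. By (5) and Gronwall's inequality, the derivatives of $\theta(s)$ of orders one to four are at most $Ce^{C_0\int_0^sH}$. The pointwise part of (10) then follows from the last term of $\mathcal N$ and the identity

$$e^{i\theta(t)}-e^{i\theta^0(t)}=i\int_0^tu(s)e^{i\theta(s)}e^{i\Omega(t-s)}ds .$$

By the same identity, the integral on the left of (10) equals $i\int_0^te^{\mp i\nu s}\varpi(ue^{i\theta(s)}k^\pm_{t-s})\,ds$. Write $ue^{i\theta}=u^0e^{i\theta^0}+\Phi_s$, where $u^0$ is given by (5) with $\theta^0$ in place of $\theta$.

The first part is a superposition, of total weight at most $H(s)$, of functions $e^{in\theta_0+i\Omega d}$ with $n\in\{0,2\}$ and $0\le d\le2s$. Since $e^{i\Omega d}k^\pm_{t-s}=e^{\pm i\nu d}(k^\pm_{d+t-s}-k^\pm_d)$, it contributes at most $2\mathcal NH(s)$ to the integrand.

By (7), the second part has $L^2$ norm at most $CHT^{1/2}\ell$. The Gagliardo–Nirenberg inequality gives

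$$\|\Phi_s\|_{W^{2,4}}\le C\|\Phi_s\|_{L^2}^{1/2}\|\Phi_s\|_{W^{4,\infty}}^{1/2}\le CH\,(T\ell^2)^{1/4}e^{C_0\int_0^sH}.$$

Since $\omega_\pm^{-1/3}\in L^4$, Hölder's inequality gives $|\varpi(\Phi_sk_{t-s}^\pm)|\le C\mathcal N\|\Phi_s\|_{W^{2,4}}$. This proves (10). ∎

## 6 Explosive Waves

In this section primes denote derivatives in a slow time $\tau$. Amplitudes are continuous and piecewise $C^1$, and $|\alpha|\le0.12$.

### 6.1 A Single Wave

**Lemma 5.** *Let $e^{-\tau}A$ have a nonzero limit as $\tau\to-\infty$, and put $B=|A|$. Suppose that*

$$A'=A+e^{i\alpha}J[A]+\mathsf e,\qquad|\mathsf e|\le10^{-5}B^2.\tag{12}$$

*Then $(B+B^2)/C_0\le B'\le|A'|\le C_0(B+B^2)$ and $\int_{-\infty}^\tau B^2\le C_0B$. If $\mathsf e=0$, then $B'\ge B$.*

*Proof.* Put $\Psi=\bar AJ$ and $\Gamma_\pm=|\Psi|\sin(0.42\pm\arg\Psi)$. Both $\Gamma_\pm$ are real linear functions of $\Psi$. We show that the conditions

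$$\Gamma_\pm>\max\{0,(B^3-1)/600\}\tag{13}$$

persist. They hold near $-\infty$, where $\Psi\sim B^4/4$.

Under (13), $|\arg\Psi|<0.42$ and $1+|J|/B\ge B/600$. In $A'/A=1+e^{i\alpha}\Psi/B^2+\mathsf e/A$, the sum of the first two terms has argument at most $0.54$ in modulus. Its real part is at least $0.85(1+|J|/B)$. The last term is less than $0.008$ times this. Hence

$$|\arg(A'/A)|\le0.55,\qquad B'\ge(B+B^2)/C_0,\tag{14}$$

and $B'\ge B$ if $\mathsf e=0$.

Differentiating $J=\int_0^\infty A(\tau-\sigma)^2\bar A(\tau-2\sigma)d\sigma$ and integrating by parts gives

$$J'=\tfrac12B^2A+\int_{-\infty}^\tau A(s)A'(s)\bar A(2s-\tau)\,ds.\tag{15}$$

Therefore $\Psi'=\Psi+e^{-i\alpha}|J|^2+\bar{\mathsf e}J+\frac12B^4+I$, where $I$ is $\bar A(\tau)$ times the last integral.

Put $x=B(s)/B(\tau)$ and $y=B(2s-\tau)/B(\tau)\le x$. By (14), the integrand of $I$ has modulus at most $B(\tau)^4xy\,(dx/ds)/\cos0.55$. Its phase $\beta$ satisfies $|\beta|\le0.55+\tan(0.55)\log(1/y)$. Now $\sin(0.42\pm\beta)\ge-(|\beta|-0.42)_+$ and $y\log(1/y)\le1/e$. So $I$ contributes to $\Gamma_\pm'$ at least

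$$-\frac{B^4}{\cos0.55}\int_0^1x\Big(0.13\,x+\frac{\tan0.55}{e}\Big)dx>-0.184\,B^4 .$$

Since $\frac12\sin0.42>0.203$ and $\sin0.3>0.29$, we obtain

$$\Gamma_\pm'\ge\Gamma_\pm+0.01\,(B^4+|J|^2).$$

For $B\ge1$, equation (12) gives $(B^3)'\le6(B^4+|J|^2)$. Thus (13) never fails. Finally, (14) gives $\int B^2\le C_0B$, whence $|J|\le B\int B^2\le C_0B^2$. ∎

Let $\mathcal A$ solve (12) with $\mathsf e=0$ and $e^{-\tau}\mathcal A\to1$. It is constructed near $-\infty$ by contraction for $e^{-\tau}\mathcal A$. By Lemma 5 it blows up at a time $\tau_b$ with $|\tau_b|\le C_0$, and $|\mathcal A(\tau)|\le C_0/(\tau_b-\tau)$.

### 6.2 Competition of Two Waves

From now on $\varepsilon$ is small. Define $\tau_1$ by $|\mathcal A(\tau_1)|=\varepsilon^{-3}$. Let $\chi$ be $\mathcal A$ times a smooth cutoff which equals one up to $\tau_1$ and vanishes once $|\mathcal A|$ reaches $2\varepsilon^{-3}$. Then $\|\chi\|_{W^{2,1}}\le C_\varepsilon$.

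We consider two systems, with $e^{-\tau}A_\pm\to z_\pm$ at $-\infty$ and $|z_-|\le|z_+|=1$:

- *Free:* $A_\pm'=A_\pm+e^{\pm i\alpha}J[A_\pm]+\mathsf e_\pm$.
- *Seeded:* $A_+'=\chi+e^{i\alpha}J[A_+]+\mathsf e_+$ and $A_-'=e^{-i\alpha}J[A_-]+\mathsf e_-$, with $z_+=1$ and $z_-=0$.

In the unimodal case $A_-\equiv0$. Put $B=\max|A_\pm|$.

**Lemma 6.** *There is $\varepsilon_2=\varepsilon_2(\varepsilon)>0$ such that, as long as $|\mathsf e_\pm|\le\varepsilon_2B^2$, we have $\tau\le C_0$ and*

$$B'\ge\frac{B+B^2}{C_0},\qquad|A_\pm'|\le C_0(B+B^2),\qquad e^{\tau-s}B(s)\le C_\varepsilon B(\tau)\quad(s\le\tau).\tag{16}$$

*In particular $B\ge e^\tau/C_\varepsilon$. Also $\frac12\le\varepsilon^3B(\tau_1)\le2$. If $|z_-|\le1-\varepsilon$, then $|A_-|\le\varepsilon|A_+|$ for $\tau\ge\tau_1$.*

*Proof.* Up to $\tau_1$, compare $A_\pm$ with the exact solutions $z_+\mathcal A(\tau)$ and $(z_-/|z_-|)\bar{\mathcal A}(\tau+\log|z_-|)$. The latter means zero if $z_-=0$, and its modulus is at most $|z_-\mathcal A(\tau)|$. Let $d(\tau)$ be the supremum over $s\le\tau$ of $e^{-s}$ times the differences. While $d\le1$,

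$$d(\tau)\le C_\varepsilon\int_{-\infty}^\tau\big(e^{2s}d(s)+\varepsilon_2e^s\big)ds .$$

So the differences are at most $C_\varepsilon\varepsilon_2e^{2\tau}$, and $B$ is comparable to $e^\tau$ up to $\tau_1$.

Let $\tau_2\le\infty$ be the first time from $\tau_1$ on at which $\min|A_\pm|\le\varepsilon B$. If $|z_-|\le1-\varepsilon$, then $|A_-(\tau_1)|\le C_0/\varepsilon$, and so $\tau_2=\tau_1$.

If $|z_-|\ge\frac12$, both amplitudes exceed $B/C_\varepsilon$ up to $\tau_2$, and Lemma 5 applies to both. Otherwise $B=|A_+|$ there, and it applies to $A_+$. In the seeded system we use it with $\mathsf e=\chi-A_++\mathsf e_+$. This is at most $C_\varepsilon\varepsilon_2B^2$ before $\tau_1$, and at most $5B+\varepsilon_2B^2\le10^{-5}B^2$ while $B\ge\varepsilon^{-3}/2$.

At $\tau_2$ the weaker amplitude $A_w$ satisfies

$$\sup_{s\le\tau}|A_w(s)|\le2\varepsilon B(\tau),\qquad\int_{-\infty}^\tau|A_w|^2\le C_0\varepsilon B(\tau).$$

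This follows from Lemma 5, applied to $A_w$ or to its comparison solution. After $\tau_2$, and while $|A_w|\le2\varepsilon B$, Lemma 5 still applies to the stronger amplitude, and these two bounds persist. Hence

$$|A_w'|\le2\varepsilon B+C_0\varepsilon^2B^2+\varepsilon_2B^2\le\varepsilon B',$$

and $|A_w|\le\varepsilon B$ from then on.

Finally, $B'\ge B^2/C_0$ bounds $\tau-\tau_1$. The last inequality of (16) follows because $B$ is increasing and is comparable to $e^\tau$ up to $\tau_1$. ∎

## 7 Escape from Incoherence

### 7.1 Persistence of Incoherence

We prove the upper bound in Theorem 1(i), and part (ii), where we set $T=MN^{1/3}$. In both cases $\delta T\le C_M$.

Since $Z=R+\xi$, formula (4) holds with $F=R-\kappa*h+\xi$. Let $h^0$ be given by (4) with $F=\xi^0$. Lemma 4 and integration by parts give $|h^0|\le C_M\mathcal N$ on $[0,T]$.

The function $H(t)=\sup_{s\le t}|h(s)|$ is an envelope while $H\le1/4T$. During that time, Lemmas 2 and 4 give

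$$H(t)\le2\sup|h^0|+C_M(\mathcal N+1/T)\int_0^tH,\qquad\text{so}\qquad H\le C_Me^{C_MT\mathcal N}\sup|h^0|.\tag{17}$$

If the last bound is below $1/4T$, then $t_*>T$. This happens when $T\mathcal N$ is below a small constant, and the tail bound of Lemma 4 proves the upper bound in (i).

In (ii), $T\mathcal N$ and $T\mathcal N'$ are bounded in probability, and $\delta T\to-\infty$. By (11) and integration by parts, the pole terms of $h^0$ are at most $C\mathcal N'(|\delta|T)^{-1/5}$. Both $\xi^0$ and $\dot\xi^0$ have fourth moments at most $C/N^2$, so $\mathbb E\sup_{[0,T]}|\xi^0|^4\le CT/N^2$. Thus $T\sup|h^0|\to0$ in probability, and (17) proves (ii).

### 7.2 Triggering the Jump

We use a time unit $T_s$ and the slow time $\tau=t/T_s-L$. Put $c=(a/b)^{1/2}$, which lies between $1/(C_0m)$ and $C_0/m$.

**Free case, for (iii).** Take $T_s=1/\delta$, and use Lemma 4 with the horizon $T'=T_s\log(N\delta^3)$. Define

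$$\zeta_\pm=\frac1{a_\pm}\int_0^{T'}e^{-\lambda_\pm s}\xi^0ds=\frac1{a_\pm N}\sum_je^{i\theta_j(0)}\phi_\pm(\Omega_j),\qquad\phi_\pm=\int_0^{T'}e^{(i\Omega-\lambda_\pm)s}ds .$$

Direct integration gives $\delta\,\mathbb E|\phi_\pm|^2=\pi g(\nu)+o(1)$, $\delta\,\mathbb E\phi_+\bar\phi_-\to0$ and $|\phi_\pm|\le2/\delta$. Since $N\delta\to\infty$, Chebyshev's inequality shows that the empirical second moments have the same limits. By Lindeberg's theorem, $(N\delta)^{1/2}\zeta_\pm$ tend to independent circular Gaussians of equal variance. This also holds conditionally on the frequencies, in probability.

By the reflection $(\theta,\Omega)\mapsto(-\theta,-\Omega)$ we may assume $|\zeta_-|\le|\zeta_+|$. Define $L$ and $z_\pm$ by $\zeta_\pm=(c/T_s)e^{-L}z_\pm$ and $|z_+|=1$. With probability arbitrarily close to one for large $M$,

$$|L-\tfrac12\log(N\delta^3)|\le M,\qquad T_s\mathcal N\le C_ML^{1/2}e^{-L}.\tag{18}$$

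In this case set $S=S^0=0$.

**Seeded case, for (i).** Here $L$ is a large constant depending only on $\varepsilon$, and the horizon is $T'=2LT_s$. Put

$$S^0(t)=a_+cT_s^{-2}\chi(\tau)e^{i\nu t}=\int\hat S(\Omega)e^{i\Omega t}d\Omega,\qquad|\hat S|\le\frac{C_\varepsilon ac}{T_s(1+T_s|\Omega-\nu|)^2}.$$

We temporarily sample the initial pairs from $g/2\pi+f_1$, where

$$f_1=\pi^{-1}\operatorname{Re}(e^{-i\theta_0}\hat S)\,\mathbf 1_{|\Omega-\nu|\le1}.$$

For large $T_s$ this is a density allowed in Lemma 4. Its likelihood ratio has second moment at most $1+CT_s^{-3}$.

Now $Z=R+S+\xi$, with $S=\iint f_1e^{i\theta(t)}$. Since $|\vartheta|\le\int_0^tH$,

$$|S-S^0|\le C_\varepsilon acT_s^{-2}\Big(\int_0^tH+T_s^{-1}\Big).\tag{19}$$

Take $T_s=T/M'$, with $M'$ large depending on $M$ and $m$. Then $T'\le T$, and $|\delta|T_s$ is as small as we wish. By Markov's inequality, so is $T_s\mathcal N$ with probability at least $\frac12$.

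### 7.3 Validity of the Amplitude Equations

In both cases write $p_\pm(t)=(c/T_s)A_\pm(\tau)$. Set $A_\pm=z_\pm e^\tau$ for $t\le0$. For $t\ge0$, given the true field $h$, solve

$$\dot p_\pm=\delta p_\pm+a_\pm^{-1}\big(bJ[p_\pm]+e^{\mp i\nu t}(\mathcal E+S^0_\pm)\big),\qquad S^0_+=S^0,\quad S^0_-=0,$$

$$\mathcal E=R-\kappa*h-b\sum_\pm e^{\pm i\nu t}J[p_\pm]+S-S^0 .$$

This locally Lipschitz system has a solution as long as $p_\pm$ stay bounded. Since $bc^2=a$, it is the free or seeded system of Sect. 6.2. For $t\ge0$ the errors are $\mathsf e_\pm=T_s^2e^{\mp i\nu t}\mathcal E/(ca_\pm)$, plus $\delta T_sA_\pm$ in the seeded case. Put

$$H=\frac{4c}{T_s}\big(B+B^{3/4}\big),\qquad w=h-\sum_\pm p_\pm e^{\pm i\nu t}.$$

We claim that

$$|\mathsf e_\pm|\le\varepsilon_2B^2,\qquad|w|\le\varepsilon_1H\tag{20}$$

until $H$ reaches $H_*$. The parameters are chosen in this order: $\varepsilon_2$ from Lemma 6, then $\varepsilon_1$ small, the lower bound on $L$ large, $m_0$ large, $H_*$ small depending on $m$, and $T_s$ large.

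For $t<0$ we have $\mathsf e_\pm=O(e^{3\tau})$ and $|w|\le e^{-L/4}H$, so (20) holds. By continuity it suffices to improve (20) strictly at each $t\ge0$, assuming it at earlier times.

*The envelope.* By (20), $|h|\le H$. Lemma 6 gives $t\le T'\le3LT_s$. Integrating with $d\tau\le C_0\,dB/(B+B^2)$ gives

$$\ell^2\le\frac{C_0c^2}{T_s}\min(B,B^{3/2})\le C_0cH,\qquad H\ell^2\le\frac{C_0c^3B^2}{T_s^2},\qquad\int_0^tH\le C_0c\log(2+B).$$

So $H$ is an envelope with $\eta=C_0c$, which is small for large inertia. By (16), Lemma 3 applies with $\Lambda=C(T_s^{-1}+H_*)$. Moreover $H^3\le C\Lambda B^2/T_s^2$.

*The errors $\mathsf e_\pm$.* Since $mc^2/a=m/b\le C_0$, Lemma 3 gives in the free case

$$|\mathsf e_\pm|\le\big[C_0(c+\varepsilon_1)+C(T_s^{-1}+H_*^{1/2})\big]B^2 .$$

In the seeded case (19) adds $C_\varepsilon(c\log(2+B)+T_s^{-1})$, and the linear term adds $|\delta|T_sB$. There $B\ge e^{-L}/C_\varepsilon$, with $L$ fixed before $m$. In both cases $|\mathsf e_\pm|\le\varepsilon_2B^2/2$.

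*The remainder $w$.* Apply (4) with $F=R-\kappa*h+S+\xi$, and subtract the equations for $p_\pm$. This gives

$$w=(KF+\rho*F)+\sum_\pm a_\pm^{-1}e^{\lambda_\pm t}*\big(be^{\mp i\nu t}J[p_\mp]+S^0_\mp\big)+\sum_\pm\big(a_\pm^{-1}e^{\lambda_\pm t}*\xi-p_\pm(0)e^{\lambda_\pm t}\big).$$

Apart from $\xi$, the first group is at most $C\Lambda H$, by Lemma 2 and the bound on $\hat S$.

The second group occurs only in the bimodal case, and it is nonresonant. By (15) and (16), $|J[A_\pm]'|\le C_0B^3$. Integration by parts and the last inequality of (16) bound its cubic part by $CT_s^{-2}(B+B^2)$. Its seed part is at most $CT_s^{-2}$. So this group is also at most $C\Lambda H$.

We turn to the fluctuations. In the free case, the $\xi^0$ part of the third group combines with $p_\pm(0)=\zeta_\pm$ to give $-a_\pm^{-1}\int_t^{T'}e^{\lambda_\pm(t-s)}\xi^0ds$. This is at most $C\mathcal N$. In the seeded case the $\xi^0$ part is itself at most $C\mathcal N$, and $|p_+(0)e^{\lambda_+t}|\le C_\varepsilon e^{-L/4}H$.

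For small $c$, the right side of (10) is at most

$$C\mathcal NL^{1/4}\int_{-\infty}^\tau(B+B^{3/4})(1+B)^{1/2}\le C\mathcal NL^{1/4}B^{3/4}.$$

By (16), $B^{3/4}+\int_{-L}^\tau e^{\tau-s}B(s)^{3/4}ds\le Ce^{L/4}B$. After an integration by parts, all terms containing $\xi-\xi^0$ are thus at most $C\mathcal NL^{1/4}e^{L/4}B$. Using $T_sH\ge e^{-3L/4}/C$, we conclude that

$$|w|\le\big[C\Lambda+C_\varepsilon e^{-L/4}+Ce^{3L/4}T_s\mathcal N\big]H .$$

This is at most $\varepsilon_1H/2$, by (18) in the free case and by the choice of $M'$ in the seeded case. The claim (20) follows. Note that $H_*$ does not depend on $M$, $K$ or $N$.

### 7.4 End of the Proofs

By Lemma 6, $H$ reaches $H_*$ at a slow time in $(\tau_1,C_0]$. At that time $\max|p_\pm|\ge H_*/8$. In the bimodal case, the relative phase of the two carriers makes a full turn during the preceding time $\pi/\nu$, while $p_\pm$ change by at most $2\Lambda H_*$. So in either case $|h|$ reaches $H_*/10$. Set

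$$r_*=H_*/(20K_c).$$

Up to $\tau_1$ we have $r\le C/T_s$. Hence

$$T_s(L+\tau_1)<t_*\le T_s(L+C_0).$$

With (18), this proves Theorem 1(iii).

Suppose $|z_-|\le1-\varepsilon$, and put $U=p_+/K$. After $\tau_1$, Lemma 6 and (20) give $|Z-Ue^{i\nu t}|\le(\varepsilon+8\varepsilon_1)|U|$. Since $K/c$ is comparable to $m^2$, (16) gives the other inequalities of (2) for small $H_*$. Thus $\mathcal W_+$ occurs with accuracy $2\varepsilon$, and we run the argument with $\varepsilon/2$.

For independent circular Gaussians of equal variance,

$$\mathbb P\big(|\zeta_\mp|\le(1-\varepsilon)|\zeta_\pm|\big)=\frac{(1-\varepsilon)^2}{1+(1-\varepsilon)^2}>\frac12-\varepsilon .$$

This proves Theorem 2 in regime (iii), including its conditional form.

In the seeded case, $\mathcal W_+\cap\{t_*\le T\}$ has probability at least $\frac12$ under the modified law. By the Cauchy–Schwarz inequality, its probability under the original law is at least

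$$\tfrac14(1+CT_s^{-3})^{-N}\ge\tfrac14e^{-C_MN/T^3}.$$

Reflection gives the same bound for $\mathcal W_-$. This completes the proofs of both theorems. ∎

## 8 Conclusions

For large inertia, a finite population of rotators leaves incoherence through an explosion governed by the memory term $J$. The level reached does not shrink as $N\to\infty$ or $K\to K_c$. Sampling fluctuations can trigger the explosion below $K_c$, in a window of width $N^{-1/3}$ on the time scale $N^{1/3}$. For a symmetric bimodal distribution, the stronger of the two critical waves explodes first. The traveling wave onset is therefore a spontaneous symmetry breaking which persists for arbitrarily large populations.

The results have limits. The constants $m_0$ and $r_*$ are not computed, so we do not claim that the inertias simulated in [5] are covered. We follow the solution until $r=r_*$ and do not identify the final attractor, which for $\Omega_0=2$ may still be a PS state. Finally, the coupling is held fixed, and below $K_c$ we treat times of order at most $N^{1/3}$. The exponent $1/3$ thus need not equal the one fitted in [6], which comes from much longer runs.
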